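\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\newcommand{\tW}{\widetilde W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BJ}{\mathbb J}
\newcommand{\CI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lI}{\ell_{\mathrm I}}
\newcommand{\lII}{\ell_{\mathrm{II}}}

\title{A Short Proof of the Structure Theorem for Affine Deligne--Lusztig Varieties of Positive Coxeter Type}
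\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schremmer, Shimada and Yu determined the non-emptiness pattern, the dimension and the irreducible components of affine Deligne--Lusztig varieties of positive Coxeter type. We give a simpler proof of their theorem, based on following the integral part of a displacement vector through the Deligne--Lusztig reduction. The argument needs no formula for generic Newton points, no quantum Bruhat graph, no Hodge--Newton decomposition and no classification of conjugacy classes with finite Coxeter part.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $F$. Let $\breve F$ be the completed maximal unramified extension, $\sigma$ its Frobenius, and $\CI\subset G(\breve F)$ a $\sigma$-stable Iwahori subgroup. An element $x$ of the Iwahori--Weyl group $\tW=W\ltimes X_*(T)_{\Gamma_0}$ and an element $b\in G(\breve F)$ define the affine Deligne--Lusztig variety
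\[
X_x(b)=\{g\CI\in G(\breve F)/\CI\mid g^{-1}b\sigma(g)\in\CI\dot x\CI\}.
\]
It carries an action of the $\sigma$-centralizer $\BJ_b(F)$. One would like to know the set $B(G)_x$ of $\sigma$-conjugacy classes $[b]$ for which it is non-empty, its dimension, and its irreducible components.

He, Nie and Yu \cite{HNY} answered these questions for elements with finite Coxeter part. They used the Chen--Zhu conjecture and a combinatorial identity that they checked partly by computer; Lim \cite{Lim} later proved that identity uniformly. Schremmer, Shimada and Yu \cite{SSY} found an inductive proof, which covers the following larger class.

Write $\Phi^+(\cdot)$ for the indicator function of the positive roots. For $x=w\varepsilon^\mu$, an element $v\in W$ is \emph{length positive} if
\begin{equation}\label{eq:LP}
\langle\mu,v\alpha\rangle+\Phi^+(v\alpha)-\Phi^+(wv\alpha)\ge0\qquad\text{for all }\alpha\in\Phi^+.
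\end{equation}
One calls $(x,v)$ a \emph{positive Coxeter pair with support $J$} if, in addition, $v^{-1}\sigma(wv)$ is a $\sigma$-Coxeter element of $W_J$. Here $J$ is a $\sigma$-stable set of simple roots, and the condition means that
\[
v^{-1}\sigma(wv)=s_1\cdots s_n,\qquad s_i=s_{\alpha_i},
\]
where $\alpha_1,\dots,\alpha_n$ represent the $\sigma$-orbits in $J$. It makes no difference to use $\sigma^{-1}(v)^{-1}wv$ instead.

\subsection{Main Result}
For a positive Coxeter pair as above, put
\begin{equation}\label{eq:lambda}
\lambda=v^{-1}\mu-\sum_{i=1}^n\Phi^+(vs_1\cdots s_i\alpha_i)\,\alpha_i^\vee,\qquad
C(\lambda,J)=\lambda-\sum_{\alpha\in J}\BZ_{\ge0}\alpha^\vee,
\end{equation}
both taken in $X_*(T)_\Gamma$. In \cite{SSY}, the first sum is written $\wt(v\Rightarrow\sigma(wv))$. Indeed, it is the weight of the path $v\to vs_1\to\dots\to vs_1\cdots s_n$ in the quantum Bruhat graph, and this path is shortest because $s_1\cdots s_n$ has reflection length $n$.

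We prove the following result, which is \cite[Theorems 1 and 5.7]{SSY}. The remaining notation is recalled in \S\ref{sec:prelim}.

\begin{alphatheorem}\label{thm:main}
Let $(x=w\varepsilon^\mu,v)$ be a positive Coxeter pair with support $J$, and let $n=\#(J/\sigma)$.
\begin{enumerate}[(a)]
\item We have $X_x(b)\ne\emptyset$ if and only if $\lambda(b)\in C(\lambda,J)$. These classes form an interval $[b_{\min}]\le[b]\le[b_{\max}]$ of $B(G)$, where
\[
[b_{\min}]=[\dot x],\qquad\nu(b_{\min})=\pi_J(v^{-1}\mu),\qquad\lambda(b_{\max})=\lambda.
\]
\end{enumerate}
Now let $[b]\in B(G)_x$ and $J(b)=J\cap I(b)$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item The variety $X_x(b)$ is equidimensional, and
\[
\dim X_x(b)=\tfrac12\bigl(\ell(x)+n-\langle\nu(b),2\rho\rangle-\defect(b)\bigr).
\]
\item Every reduction tree of $x$ has exactly one path ending in $[b]$. Its numbers of edges of type I and type II are
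\begin{align*}
\lI&=\#\bigl((J-I(b))/\sigma\bigr),\\
\lII&=\langle\lambda-\lambda(b),\rho\rangle=\tfrac12\bigl(\ell(x)-n-\langle\nu(b),2\rho\rangle+\defect(b)\bigr).
\end{align*}
Its endpoint belongs to a positive Coxeter pair with support $J(b)$, and has length $\langle\nu(b),2\rho\rangle+\#\bigl((J(b)-I_1(b))/\sigma\bigr)$.
\item The irreducible components of $X_x(b)$ form one $\BJ_b(F)$-orbit. Each of them is an iterated fibration of type $(\lI,\lII)$ over a classical Deligne--Lusztig variety $Y$ of Coxeter type.

Let $c'=s_{\gamma_1}\cdots s_{\gamma_m}$ be any $\sigma$-Coxeter element of $W_{J(b)}$. The $\langle c'\sigma\rangle$-orbits of the roots $s_{\gamma_1}\cdots s_{\gamma_{j-1}}\gamma_j$ with $\gamma_j\notin I_1(b)$ together form a root system $\Psi$. The reductive group defining $Y$ has Weyl group $W(\Psi)$ and Frobenius coset $W(\Psi)c'\sigma$.
\end{enumerate}
\end{alphatheorem}

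For instance, take $G=\mathrm{GL}_4$, full support and $\nu(b)=(\frac12,\frac12,\frac12,\frac12)$. Then $I_1(b)=\{\alpha_1,\alpha_3\}$, and $\Psi$ is the orbit of $\alpha_1+\alpha_2$ under $s_1s_2s_3$. It has type $A_1\times A_1$, and Frobenius exchanges the factors. In \cite[Corollary 5.11]{SSY}, the variety $Y$ is described by a very special parahoric subgroup. We recover this description in \S\ref{sec:special}.

\subsection{Method and earlier proofs}
View $x\sigma$ as an affine map $f$ of the apartment, in coordinates adapted to $v$. Our starting point is that
\[
\lambda=\lfloor f(p)-p\rfloor\qquad\text{for every point $p$ of the base alcove.}
\]
The invariant $\lambda(b)$ is the integral part of the Newton point in the same sense. We attach the cone $C(\lambda,J)$ to $x$ and show that each reduction step cuts the cone in two. At a leaf of the reduction tree, we may assume that the alcove touches the axis of $f$, where $f(p)-p$ is the Newton point. We deduce that the cone of a leaf in $[b]$ has apex $\lambda(b)$. Disjoint cones have different apexes, so no class occurs twice.

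The outline of the induction is taken from \cite{SSY}. The two reduction lemmas of \S\ref{sec:reduction} correspond to Lemmas 5.1 and 5.2 there, the cutting of the cone is their case distinction, and the idea of rotating the Coxeter word is theirs. The simplification lies in three places.
\begin{enumerate}[(1)]
\item In \cite{SSY}, $\lambda$ is first identified with $\lambda(b_{\max})$ by the generic Newton point formula of \cite{Sch22}. It is then tracked with the quantum Bruhat graph identities of \cite{LNSSS}. Here its behaviour under crossing a wall is visible from its definition, and $\lambda=\lambda(b_{\max})$ is a consequence.
\item In \cite{SSY}, the class $[b_{\min}]$ and the supports $J(b)$ are found with the $P$-alcove theorem of \cite{GHKR}. Here they are read off from the partition into cones.
\item In \cite{SSY}, the Coxeter type of $Y$ comes from passing to a Levi subgroup by Hodge--Newton decomposition and applying the theorem of He--Yang \cite{HY}. Here it comes from the inequalities \eqref{eq:squeeze}.
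\end{enumerate}
What we quote, apart from standard facts on root systems and $B(G)$, is the general reduction theory stated in \S\ref{sec:DL}. It holds for all elements of $\tW$, and both earlier proofs rely on it as well.

Several of our tools have other sources. Representing conjugates of an element by alcoves is the method of He--Nie \cite{HN}. The signed count of hyperplanes in \S\ref{sec:models} is Lusztig's distance between alcoves \cite{Lus80}, and its summands are the length functional of \cite{Sch22}. The linear algebra in \S\ref{sec:cox} is classical, cf.\ \cite{Bou,Spr}. Step~2 of Lemma~\ref{lem:shift} is a version of \cite[Corollary 4.7]{Sch24}. The cones $C_b$ below are the fibres of the convex hull map, cf.\ \cite{Chai,Kot06,Sch22}, and our use of them is close in spirit to \cite{Lim}.

Nie, Schremmer and Yu \cite{NSY} have shown that the fibrations in (d) are trivial. Their criterion takes the uniqueness of the path and the Coxeter type of its endpoint as hypotheses, and these are the statements proved here.

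We collect the quoted results in \S\ref{sec:prelim}, compute displacement vectors in \S\ref{sec:alcoves}, and prove Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

\subsection{Affine Weyl group}
We keep the conventions of \cite[\S2]{SSY}. Thus $\Gamma$ and $\Gamma_0$ are the absolute Galois groups of $F$ and $\breve F$, and $\tW$ acts on $V=X_*(T)_{\Gamma_0}\otimes\BR$ by $w\varepsilon^\mu(p)=w(p+\mu)$. The root hyperplanes are the sets $\{\alpha=k\}$, where $k\in\BZ$ and $\alpha$ runs through a reduced root system $\Phi$ with basis $\Delta$. We write $\alpha(p)=\langle p,\alpha\rangle$, and $2\rho$ is the sum of the positive roots.

The base alcove is $\fa=\{p\mid 0<\alpha(p)<1\text{ for all }\alpha\in\Phi^+\}$, and the reflections in its walls are the simple affine reflections. The length $\ell(x)$ counts the root hyperplanes separating $\fa$ from $x\fa$. The Frobenius acts linearly on $V$, has finite order there, and preserves $\Delta$ and $\fa$. We compute in $\tW\rtimes\langle\sigma\rangle$.

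Let $f\in\tW\sigma$ have linear part $\phi$. Some power $f^N$ acts as the translation by a vector $N\nu_f$, with $\nu_f\in V^\phi$. The \emph{axis}
\[
E_f=\{p\in V\mid f(p)=p+\nu_f\}
\]
is a non-empty affine subspace with direction $V^\phi$. A point of $E_f$ is \emph{regular} if every root hyperplane through it contains $E_f$.

For a $\sigma$-stable $J\subseteq\Delta$, let $\pi_J$ be the average over $W_J\rtimes\langle\sigma\rangle$. We write $p\equiv p'$ if $p$ and $p'$ have the same $\sigma$-average. Both notations also apply to elements of $\Lambda=X_*(T)_\Gamma$.

\subsection{$\sigma$-conjugacy classes}
A class $[b]\in B(G)$ is determined by its Kottwitz point $\kappa(b)\in\pi_1(G)_\Gamma$ and its dominant Newton point $\nu(b)\in V^\sigma$ \cite{Kot97}. We have $[b]\le[b']$ if $\kappa(b)=\kappa(b')$ and $\nu(b)\le\nu(b')$ in the dominance order. Every class contains some $\dot x$ with $x\in\tW$ \cite[\S3]{He}, and $\nu(\dot x)$ is the dominant $W$-conjugate of $\nu_{x\sigma}$. Put
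\[
I(b)=\{\alpha\in\Delta\mid\alpha(\nu(b))=0\},\qquad\defect(b)=\rk_FG-\rk_F\BJ_b.
\]

The kernel of $\Lambda\to\pi_1(G)_\Gamma$ is free on the simple coroots, one from each $\sigma$-orbit. We order $\Lambda$ by the monoid that they generate. Fix $\kappa\in\pi_1(G)_\Gamma$. Suppose that $p\in V$ has the same $\sigma$-average as the lifts of $\kappa$, modulo $\BR\Phi^\vee$. Then exactly one lift $\lfloor p\rfloor\in\Lambda$ of $\kappa$ satisfies
\[
p\equiv\lfloor p\rfloor+\sum_{\alpha\in\Delta/\sigma}a_\alpha\alpha^\vee\qquad\text{with }0\le a_\alpha<1.
\]
For $\kappa=\kappa(b)$ and $p=\nu(b)$, this is the invariant $\lambda(b)=\lfloor\nu(b)\rfloor$ of Hamacher--Viehmann \cite{HV}. In that case we let $I_1(b)\subseteq\Delta$ be the union of the orbits with $a_\alpha\ne0$. With the notation of \eqref{eq:lambda}, put
\[
C_b=C(\lambda(b),I(b)).
\]

\begin{lemma}\label{lem:cones}
For $[b],[b']\in B(G)$, the following are equivalent:
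\begin{enumerate}[(i)]
\item $[b]\le[b']$;
\item $\lambda(b)\le\lambda(b')$;
\item $\xi\le\lambda(b')$ for some $\xi\in C_b$.
\end{enumerate}
In particular, the cones $C_b$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Put $I=I(b)$. Represent $[b]$ by an element $x=\varepsilon^\eta w$ with $\nu_{x\sigma}=\nu(b)$. Then $w$ fixes $\nu(b)$, so $w\in W_I$. For $e\in E_{x\sigma}$ we get
\[
\nu(b)\equiv\eta+(w-1)\sigma e\in\eta+\BR\Phi_I^\vee.
\]
Hence $I_1(b)\subseteq I$, and so $\nu(b)=\pi_I(\xi)$ for every $\xi\in C_b$.

The map $\pi_I$ preserves the dominance order, because it kills $\Phi_I^\vee$ and $W_I\rtimes\langle\sigma\rangle$ permutes the other positive coroots. Thus (iii) gives $\kappa(b)=\kappa(b')$ and
\[
\nu(b)=\pi_I(\xi)\le\pi_I(\nu(b'))\le\nu(b'),
\]
the last step because $\nu(b')$ is dominant and $\sigma$-invariant.
\end{proof}

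\subsection{Deligne--Lusztig reduction}\label{sec:DL}
Write $x\approx x'$ if $x'$ arises from $x$ by a sequence of length-preserving steps $y\mapsto sy\sigma(s)$, with $s$ a simple affine reflection. Call $x$ \emph{minimal} if it has minimal length in its $\sigma$-conjugacy class in $\tW$. If $x$ is not minimal, there are $x'\approx x$ and $s$ with $\ell(sx'\sigma(s))=\ell(x)-2$ \cite[Theorem 2.9]{HN}. Choose them, and draw an edge of \emph{type I} from $x$ to $sx'$ and an edge of \emph{type II} from $x$ to $sx'\sigma(s)$. Repeating this gives a \emph{reduction tree} of $x$, whose leaves are minimal. A \emph{path} always runs from $x$ to a leaf.

An \emph{iterated fibration of type $(a_1,a_2)$} is, up to universal homeomorphisms, a tower of Zariski-locally trivial bundles of which $a_1$ have fibre $\mathbb G_m$ and the other $a_2$ have fibre $\mathbb A^1$. In mixed characteristic, all schemes are replaced by their perfections.

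\begin{theorem}[{\cite[Corollary 2.5.3]{GH}, \cite[\S3]{HNY}}]\label{thm:DL}
Fix a reduction tree of $x$. Then $X_x(b)$ is a disjoint union of locally closed $\BJ_b(F)$-stable pieces, one for each path whose endpoint $x'$ satisfies $\dot x'\in[b]$. If the path has $\lI$ edges of type I and $\lII$ edges of type II, its piece is an equivariant iterated fibration of type $(\lI,\lII)$ over $X_{x'}(b)$.
\end{theorem}

\begin{theorem}\label{thm:min}
Let $x$ be minimal and $[b]=[\dot x]$.
\begin{enumerate}[(a)]
\item There is $x'\approx x$ such that $\overline\fa$ contains a regular point $e$ of $E_{x'\sigma}$. Let $K$ be the set of simple affine reflections fixing $e$. Then $x'=uy$, where $u\in W_K$, the element $y$ is shortest in $W_Ky$, and $y\sigma$ normalizes $K$. We have $\ell(y)=\langle\nu(b),2\rho\rangle$, and $\ell(u)$ is the number of root hyperplanes through $e$ that separate $\fa$ from $x'\fa$.
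\item We have $[\dot y]=[b]$. Up to equivariant universal homeomorphism, $X_x(b)$ is a disjoint union of copies of a variety $Y$, permuted transitively by $\BJ_b(F)$. Here $Y$ is the classical Deligne--Lusztig variety of $u$ for the reductive quotient of the parahoric subgroup of type $K$, with Frobenius $\mathrm{Ad}(\dot y)\circ\sigma$.
\item The rank $\rk_F\BJ_b$ is the dimension of the fixed space in $V$ of the linear part of $y\sigma$. In particular, $\rk_FG=\dim V^\sigma$.
\end{enumerate}
\end{theorem}
Part (a) is \cite[Propositions 2.5 and 2.7]{HN}. Part (b) is \cite[Theorem 4.8]{He} and its proof; see also \cite[\S3.1]{ZZ}. Part (c) is the usual computation of the rank from a $\sigma$-straight representative, see \cite[\S1]{Kot06} and \cite[Proposition 3.9]{Sch22}. The variety $Y$ has dimension $\ell(u)$, and it is irreducible if $u$ is a twisted Coxeter element of $W_K$ \cite{Lus76}.

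\section{Alcoves and length positivity}\label{sec:alcoves}

\subsection{Coxeter maps}\label{sec:cox}
A \emph{Coxeter map with support $J$} is an element $\phi=s_1\cdots s_n\sigma$, where $s_i=s_{\alpha_i}$ and the $\alpha_i$ represent the $\sigma$-orbits in $J$. The positive roots that $\phi$ makes negative are
\[
\beta_i=\sigma^{-1}s_n\cdots s_{i+1}\alpha_i,\qquad i=1,\dots,n.
\]
The product $\phi s_{\beta_i}$ is the Coxeter map obtained by deleting the letter $s_i$. Applying the reflections one at a time gives
\begin{equation}\label{eq:tele}
\phi(p)=\sigma(p)-\sum_{i=1}^n\beta_i(p)\,\alpha_i^\vee.
\end{equation}
Suppose that $\phi(p)=p$. Taking $\sigma$-averages shows that all $\beta_i(p)$ vanish, and then $\sigma(p)=p$. The $\sigma\beta_i$ span the same space as the $\alpha_i$, so
\begin{equation}\label{eq:fix}
V^\phi=\{p\in V^\sigma\mid\alpha(p)=0\text{ for all }\alpha\in J\},\qquad\dim V^\phi=\dim V^\sigma-n.
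\end{equation}
In particular, the roots vanishing on $V^\phi$ are exactly those of $\Phi_J$.

\subsection{Models and their labels}\label{sec:models}
For an alcove $A$ and a root $\alpha$, let $k_\alpha(A)$ be the constant value of $\lceil\alpha\rceil$ on $A$. Note that $k_{-\alpha}(A)=1-k_\alpha(A)$.

\begin{definition}
The \emph{model} of $x\in\tW$ defined by $z\in\tW$ is the pair $(f,A)=(z^{-1}x\sigma z,\,z^{-1}\fa)$. It is \emph{positive} if
\[
\ell_\alpha:=k_\alpha(fA)-k_\alpha(A)\ge0\qquad\text{for all }\alpha\in\Phi^+.
\]
It is a \emph{Coxeter model} if $f=\varepsilon^\eta\phi$ for a Coxeter map $\phi$. Its \emph{label} is then the pair $(\lambda,J)$, where $J$ is the support of $\phi$ and
\[
\lambda=\eta-\sum_{i=1}^nk_{\beta_i}(A)\,\alpha_i^\vee\in\Lambda.
\]
We say that $x$ \emph{admits} $(\lambda,J)$ if it has a positive Coxeter model with this label.
\end{definition}

Let $x=w\varepsilon^\mu$ and $z=wv$. Then $f=\varepsilon^{v^{-1}\mu}\,v^{-1}\sigma(wv)\,\sigma$, and
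\[
k_\alpha(A)=\Phi^+(wv\alpha),\qquad k_\alpha(fA)=\langle\mu,v\alpha\rangle+\Phi^+(v\alpha).
\]
By \eqref{eq:LP}, this is a positive Coxeter model exactly when $(x,v)$ is a positive Coxeter pair. Its label is then given by \eqref{eq:lambda}, since $\sigma(wv\beta_i)=vs_1\cdots s_i\alpha_i$. Multiplying $z$ on the right by a translation changes neither $\phi$ nor the $\ell_\alpha$. So $x$ belongs to a positive Coxeter pair with support $J$ if and only if it admits some $(\lambda,J)$.

Let $(f,A)$ be any Coxeter model of $x$, positive or not. Put
\[
t_\alpha(p)=k_\alpha(A)-\alpha(p).
\]
This function takes values in $(0,1)$ on $A$, and $t_{-\alpha}=1-t_\alpha$. From \eqref{eq:tele} we get the \emph{displacement formula}
\begin{equation}\label{eq:disp}
f(p)-p\equiv\lambda+\sum_{i=1}^nt_{\beta_i}(p)\,\alpha_i^\vee\qquad(p\in V).
\end{equation}
Thus $\lambda=\lfloor f(p)-p\rfloor$ for $p\in A$. Integral parts are taken with respect to $\kappa(\dot x)$, which is constant on a reduction tree.

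Since $f$ permutes the affine roots, we have $k_\alpha(fA)-\alpha(f(p))=t_{\phi^{-1}\alpha}(p)$. Therefore
\begin{equation}\label{eq:ell}
\ell_\alpha=\alpha(f(p)-p)+t_{\phi^{-1}\alpha}(p)-t_\alpha(p).
\end{equation}
Let $\Psi=-\Psi$ be a $\phi$-stable set of roots, and $\Psi^+=\Psi\cap\Phi^+$. The set $\phi^{-1}\Psi^+$ arises from $\Psi^+$ by replacing each $\beta_i\in\Psi$ with $-\beta_i$. Summing \eqref{eq:ell} thus gives
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\Psi^+}\ell_\alpha=\sum_{\alpha\in\Psi^+}\alpha(f(p)-p)+\sum_{\beta_i\in\Psi}\bigl(1-2t_{\beta_i}(p)\bigr).
\end{equation}

\begin{lemma}\label{lem:length}
If a Coxeter model of $x$ has label $(\lambda,J)$, then
\[
\ell(x)\ge\langle\lambda,2\rho\rangle+\#(J/\sigma),
\]
with equality if and only if the model is positive.
\end{lemma}
\begin{proof}
By \eqref{eq:disp} and \eqref{eq:sum} for $\Psi=\Phi$, the right side is $\sum_{\alpha>0}\ell_\alpha$. The left side is $\sum_{\alpha>0}|\ell_\alpha|$.
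\end{proof}

\section{Affine Deligne--Lusztig varieties of positive Coxeter type}\label{sec:proof}

\subsection{Reduction step}\label{sec:reduction}
Let $s$ be a simple affine reflection. Let $(f,A)$ be a positive Coxeter model of $x$, defined by $z$ and with label $(\lambda,J)$. Then $r=z^{-1}sz$ is the reflection in a wall $H$ of $A$, and there is a unique root $\beta$ with
\[
H=\{\beta=k_\beta(A)\}.
\]
The element $sz$ defines the model $(f,rA)$ of $sx\sigma(s)$ and the model $(fr,rA)$ of $sx$. Passing from $A$ to $rA$ raises $k_\beta$ by one, lowers $k_{-\beta}$ by one, and changes no other $k_\alpha$. Hence the label of $(f,rA)$ is
\begin{equation}\label{eq:wall}
\begin{cases}
(\lambda-\alpha_i^\vee,J)&\text{if }\beta=\beta_i,\\
(\lambda+\alpha_i^\vee,J)&\text{if }\beta=-\beta_i,\\
(\lambda,J)&\text{if }\beta\notin\{\pm\beta_1,\dots,\pm\beta_n\}.
\end{cases}
\end{equation}
Fix a point $q\in H\cap\overline A$ that lies on no other root hyperplane.

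\begin{lemma}\label{lem:down}
Suppose that $x$ admits $(\lambda,J)$ and $\ell(sx\sigma(s))=\ell(x)-2$. Then there is $\alpha\in J$ such that $sx$ admits $(\lambda,J-\sigma^\BZ\alpha)$ and $sx\sigma(s)$ admits $(\lambda-\alpha^\vee,J)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:length}, only the first case of \eqref{eq:wall} can occur, and $(f,rA)$ is positive. So $\beta=\beta_i$, and we take $\alpha=\alpha_i$.

The linear part of $fr$ is $\phi s_{\beta_i}$. Thus $(fr,rA)$ is a Coxeter model, with some label $(\lambda',J-\sigma^\BZ\alpha_i)$. Since $fr(q)=f(q)$ and $t_{\beta_i}(q)=0$, the displacement formulas of $(f,A)$ and $(fr,rA)$ at $q$ give
\[
\lambda+\sum_{j\ne i}a_j\alpha_j^\vee\equiv\lambda'+\sum_{j\ne i}a'_j\alpha_j^\vee,\qquad0<a_j<1,\quad0\le a'_j\le1.
\]
As $\lambda-\lambda'$ is an integral combination of coroots, it is zero. Finally, $\ell(sx)=\ell(x)-1$, so $(fr,rA)$ is positive by Lemma~\ref{lem:length}.
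\end{proof}

\begin{lemma}\label{lem:shift}
If $x$ admits $(\lambda,J)$ and $\ell(sx\sigma(s))=\ell(x)$, then $sx\sigma(s)$ admits $(\lambda,J)$.
\end{lemma}
\begin{proof}
We may assume $sx\sigma(s)\ne x$. By the exchange condition, one of the following holds. We fix that case and define a root $\gamma$ accordingly.
\begin{itemize}
\item[(L)] $sx>x$. Then $H$ does not separate $A$ from $fA$. Put $\gamma=\beta$.
\item[(R)] $x\sigma(s)>x$. Then $fH$ does not separate $A$ from $fA$. Put $\gamma=-\phi\beta$.
\end{itemize}
Among the positive Coxeter models of $x$ with label $(\lambda,J)$, choose one for which the height of $\gamma$ is least. If $\beta$ is none of the $\beta_i$, then \eqref{eq:wall} and Lemma~\ref{lem:length} show that $(f,rA)$ is positive with label $(\lambda,J)$, and we are done. So assume $\beta=\beta_i$; in particular $\gamma>0$. We construct a model in which $\gamma$ has smaller height.

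\emph{Step 1. There is $\theta\in\Delta$ with $\langle\theta^\vee,\gamma\rangle>0$ such that $s_\theta\phi s_\theta$ is a Coxeter map with support $J$.}

In case (R) we have $\gamma=s_1\cdots s_{i-1}\alpha_i$. Let $j$ be the least index such that $\alpha_j$ occurs in $\gamma$. Each $s_k$ changes only the coefficient of $\alpha_k$, so $\gamma=s_j\cdots s_{i-1}\alpha_i$ and $s_1,\dots,s_{j-1}$ fix $\gamma$. A simple root that is orthogonal to $\gamma$ and does not occur in it is orthogonal to every simple root that does occur. Hence $s_j$ commutes with $s_1,\dots,s_{j-1}$, and we can move it to the front of the word: $\phi=s_jc'\sigma$. Take $\theta=\alpha_j$. Then $s_\theta\phi s_\theta=c'\sigma(s_j)\sigma$ is a Coxeter map with support $J$. The coefficient of $\theta$ is positive in $\gamma$ and not in $s_\theta\gamma$, so $\langle\theta^\vee,\gamma\rangle>0$.

In case (L), apply the same argument to $\sigma\gamma=s_n\cdots s_{i+1}\alpha_i$. It gives $\phi=c's_j\sigma$, and we take $\theta=\sigma^{-1}\alpha_j$, so that $s_\theta\phi s_\theta=s_\theta c'\sigma$.

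\emph{Step 2. We have $\ell_\theta=0$.}

Write the non-separating hyperplane as $\{\gamma=k\}$. In case (L) it is a wall of $A$, and $\gamma<k$ on $A$ and $fA$. In case (R) it is a wall of $fA$, and $\gamma>k$ on $A$ and $fA$. Either way $\ell_\gamma\le0$, which settles the case $\theta=\gamma$.

Otherwise $s_\gamma\theta=\theta-m\gamma$, with $m>0$, is a negative root different from $-\gamma$. Take $p=q$ and $p'\in fA$ in case (L), and take $p\in A$ and $p'=f(q)$ in case (R). Then $\gamma(p')\le k\le\gamma(p)$, and $\ell_\alpha=\lceil\alpha(p')\rceil-\lceil\alpha(p)\rceil$ for all $\alpha\ne\pm\gamma$. Positivity now gives
\begin{align*}
0\ge\ell_{s_\gamma\theta}&=\lceil\theta(p')-m\gamma(p')\rceil-\lceil\theta(p)-m\gamma(p)\rceil\\
&\ge\lceil\theta(p')-mk\rceil-\lceil\theta(p)-mk\rceil=\ell_\theta\ge0.
\end{align*}

\emph{Step 3.} The element $zs_\theta$ defines the model $(s_\theta fs_\theta,s_\theta A)$ of $x$. It is a Coxeter model with support $J$ by Step~1. It is positive by Step~2, because $\ell_\alpha$ is replaced by $\ell_{s_\theta\alpha}$ and $s_\theta$ permutes $\Phi^+-\{\theta\}$. Its displacement vector at $s_\theta p$ is $s_\theta(f(p)-p)$, so $\lambda$ changes by a multiple of $\theta^\vee$. This multiple is zero by Lemma~\ref{lem:length}. In the new model $\gamma$ is replaced by $s_\theta\gamma$, which has smaller height. This contradicts our choice.
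\end{proof}

\subsection{Minimal length case}

\begin{proposition}\label{prop:leaf}
Let $x$ be minimal and admit $(\lambda,J)$. Put $[b]=[\dot x]$. Then
\[
\lambda=\lambda(b),\qquad\nu(b)=\pi_J(\lambda),\qquad J\subseteq I(b).
\]
The element $u$ of Theorem~\ref{thm:min} is a twisted Coxeter element of $W_K$, of length
\[
\ell(u)=\#\bigl((J-I_1(b))/\sigma\bigr)=\#(J/\sigma)-\defect(b).
\]
The group $W_K$ and its Frobenius coset are as described in Theorem~\ref{thm:main}(d).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:shift}, we may assume that $x=uy$ is the element $x'$ of Theorem~\ref{thm:min}. Let $z$ define a positive Coxeter model $(f,A)$ with label $(\lambda,J)$. After applying $z^{-1}$, the point $e$ becomes a regular point of $E_f$ in $\overline A$. Put $\nu=f(e)-e\in V^\phi$.

\emph{The Newton point.} By \eqref{eq:fix}, the roots of $\Phi_J$ vanish on $\nu$. The map $\phi$ permutes $\Phi^+-\Phi_J$. Summing \eqref{eq:ell} at $p=e$ over the orbit of a root $\alpha$ in this set gives $\alpha(\nu)\ge0$. So $\nu$ is dominant, $\nu=\nu(b)$ and $J\subseteq I(b)$. The displacement formula reads
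\begin{equation}\label{eq:nu}
\nu(b)\equiv\lambda+\sum_{i=1}^na_i\alpha_i^\vee,\qquad a_i=t_{\beta_i}(e)\in[0,1].
\end{equation}
Applying $\pi_J$ gives $\nu(b)=\pi_J(\lambda)$. Let $n_0$ and $n_1$ be the numbers of indices with $a_i=0$ and with $a_i=1$. Let $d$ be the number of $y\sigma$-orbits in $K$. We will show that
\begin{equation}\label{eq:squeeze}
n_0+n_1\le d\le\ell(u)=n_0-n_1.
\end{equation}

\emph{The equality.} Let $\Psi$ be the root system $\{\alpha\in\Phi\mid\alpha(e)\in\BZ\}$. It contains $\beta_i$ exactly when $a_i\in\{0,1\}$. Since $e$ is regular, $\Psi$ vanishes on $V^\phi$, so $\Psi\subseteq\Phi_J$. The roots of $\Psi$ are also integral at $f(e)=e+\nu$, so $\Psi$ is $\phi$-stable. For $\alpha\in\Psi$, the hyperplane $\{\alpha=\alpha(e)\}$ meets both $\overline A$ and $f\overline A$. Hence no other root hyperplane parallel to it separates $A$ from $fA$. By Theorem~\ref{thm:min}(a), positivity and \eqref{eq:sum},
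\[
\ell(u)=\sum_{\alpha\in\Psi^+}\ell_\alpha=n_0-n_1.
\]

\emph{The inequalities.} Identify $W_K$ with $W(\Psi)$ by conjugating with $z$ and taking linear parts. Then $\phi=u\delta$, where $\delta$ is the linear part of $z^{-1}y\sigma z$. By Theorem~\ref{thm:min}(a), $\delta$ permutes the basis of $\Psi$ that corresponds to $K$. Put $U=\BR\Psi^\vee$. Then $\dim U^\delta=d$, while $U^\phi=0$ because $\Psi$ vanishes on $V^\phi$. All elements $\psi$ of the coset $W(\Psi)\delta$ agree on the complement $\Psi^\perp$ of $U$, so
\begin{equation}\label{eq:coset}
\dim V^\psi=\dim V^\phi+\dim U^\psi.
\end{equation}
A reduced word of $u$ meets every $\delta$-orbit in $K$. Otherwise $\phi$ would fix the sum of the fundamental coweights of $\Psi$ belonging to that orbit. This proves $d\le\ell(u)$.

Next, multiply $\phi$ on the right by the $s_{\beta_i}$ with $\beta_i\in\Psi$, in increasing order of $i$. The result is a Coxeter map $\psi\in W(\Psi)\delta$ with $n_0+n_1$ fewer letters. By \eqref{eq:fix} and \eqref{eq:coset}, $\dim U^\psi=n_0+n_1$. If $p\in U^\psi$, then $\delta$ preserves the orbit $W(\Psi)p$, so it fixes the unique element of that orbit which is dominant for our basis of $\Psi$. Thus $U^\psi$ is covered by finitely many conjugates of $U^\delta$, and $n_0+n_1\le d$.

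\emph{Conclusion.} By \eqref{eq:squeeze}, $n_1=0$ and $\ell(u)=d=n_0$. So $u$ has exactly one letter from each orbit, that is, it is a twisted Coxeter element. Formula \eqref{eq:nu} now says that $\lambda=\lambda(b)$ and $n_0=\#((J-I_1(b))/\sigma)$. By Theorem~\ref{thm:min}(c), \eqref{eq:fix} and \eqref{eq:coset},
\[
\defect(b)=\dim V^\sigma-\dim V^\delta=n-d.
\]

It remains to list the roots of $\Psi$. The sum of a $\phi$-orbit in $\Phi_J$ is $\phi$-invariant and vanishes on $V^\phi$, so it is zero. Hence the orbit has roots of both signs, and so it contains some $\beta_i$. By \eqref{eq:nu}, $\beta_i\in\Psi$ if and only if $\alpha_i\notin I_1(b)$. So $\Psi=-\Psi$ is the union of the orbits of the roots $-\phi\beta_i=s_1\cdots s_{i-1}\alpha_i$ with $\alpha_i\notin I_1(b)$. This last argument does not use positivity, so it still applies after conjugating the model by an element of $W_J$. It therefore applies to any Coxeter map with support $J$, as these are all $W_J$-conjugate \cite[\S7]{Spr}.
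\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a reduction tree of $x$ and give its root the label $(\lambda,J)$. Lemmas~\ref{lem:shift} and~\ref{lem:down} give each vertex in turn a label that it admits. Below a vertex labelled $(\lambda',J')$, the type I edge leads to $(\lambda',J'-\sigma^\BZ\alpha)$ and the type II edge to $(\lambda'-\alpha^\vee,J')$, for some $\alpha\in J'$. Since
\[
C(\lambda',J')=C(\lambda',J'-\sigma^\BZ\alpha)\sqcup C(\lambda'-\alpha^\vee,J'),
\]
\emph{the cones of the leaves partition $C=C(\lambda,J)$.} By Proposition~\ref{prop:leaf}, the cone of a leaf in $[b]$ has apex $\lambda(b)$ and lies in $C_b$.

It follows that different leaves lie in different classes, and that $\lambda(b)\in C$ if $[b]$ contains a leaf. Conversely, if $\lambda(b)\in C$, then $\lambda(b)$ lies in the cone of some leaf. The cones $C_{b'}$ are pairwise disjoint by Lemma~\ref{lem:cones}, so this leaf is in $[b]$. By Theorems~\ref{thm:DL} and~\ref{thm:min}, this proves the criterion in (a) and the uniqueness in (c).

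The same disjointness shows that the cone of the leaf $x'$ in $[b]$ is all of
\[
C\cap C_b=C(\lambda(b),J(b)).
\]
So $x'$ has label $(\lambda(b),J(b))$. A type I edge removes one orbit from the support, and a type II edge subtracts one simple coroot from the apex. Hence $\lI=\#((J-I(b))/\sigma)$ and $\lII=\langle\lambda-\lambda(b),\rho\rangle$. Let $u$ be attached to $x'$ as in Theorem~\ref{thm:min}. That theorem and Proposition~\ref{prop:leaf} give
\[
\ell(x)-\lI-2\lII=\ell(x')=\langle\nu(b),2\rho\rangle+\ell(u),\qquad\lI+\ell(u)=n-\defect(b).
\]
Together with $\ell(u)=\#((J(b)-I_1(b))/\sigma)$, this proves the rest of (c).

By Theorem~\ref{thm:DL}, $X_x(b)$ is an equivariant iterated fibration over $X_{x'}(b)$. The latter is a disjoint union of copies of the irreducible Coxeter variety $Y$, permuted transitively by $\BJ_b(F)$. Their preimages are the irreducible components of $X_x(b)$. Each has dimension
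\[
\lI+\lII+\ell(u)=\lII+n-\defect(b).
\]
This gives (b) and, with Proposition~\ref{prop:leaf}, also (d).

It remains to see that $B(G)_x$ is an interval. The path with only type I edges ends in a class $[b_{\max}]$ with $\lambda(b_{\max})=\lambda$. The path with only type II edges ends at a $\sigma$-conjugate of $x$, hence in $[b_{\min}]:=[\dot x]$. Its leaf still has support $J$, so
\[
\nu(b_{\min})=\pi_J(\lambda(b_{\min}))=\pi_J(v^{-1}\mu).
\]
If $\lambda(b)\in C$, then $\lambda(b)\le\lambda$, and some element of $C(\lambda(b_{\min}),J)\subseteq C_{b_{\min}}$ lies below $\lambda(b)$. So $[b_{\min}]\le[b]\le[b_{\max}]$ by Lemma~\ref{lem:cones}. Conversely, these inequalities give $\lambda(b_{\min})\le\lambda(b)\le\lambda$. Since $\lambda(b_{\min})\in C$, this forces $\lambda(b)\in C$.
\end{proof}

\subsection{Very special parahoric subgroups}\label{sec:special}
The proof of Theorem~\ref{thm:main} is complete. We finish by matching our description of $Y$ with the one in \cite{HNY,SSY}. A Frobenius-stable set of simple affine reflections is \emph{very special} if it generates a finite group and has the largest number of roots among all such sets.

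We use the following facts on twisted Coxeter numbers \cite[\S7]{Spr}. Let $R$ be a root system, and $\delta$ a diagram automorphism that is transitive on its components and has $m$ orbits of simple roots. Put $h=\#R/m$. Then every orbit of a twisted Coxeter element $c\delta$ on $R$ has $h$ elements, and $h$ is the largest order of an eigenvalue of an element of $W(R)\delta$. The case of $k$ components reduces to the irreducible case by taking $k$-th powers.

\begin{proposition}
In Theorem~\ref{thm:main}(d), let $M$ be the standard Levi subgroup of type $J(b)$. Its Iwahori--Weyl group $\tW_M$ contains an element $\tau$ of length zero, with $\dot\tau\in[b]$ and $\nu_{\tau\sigma}=\nu(b)$, such that $Y$ is the Coxeter variety of a parahoric subgroup of $M$ that is very special for $\tau\sigma$.
\end{proposition}
\begin{proof}
Apply the proof of Proposition~\ref{prop:leaf} to the leaf in $[b]$ and keep its notation, so that now $J=J(b)$. Since $\Psi\subseteq\Phi_J$, the element $z^{-1}y\sigma z$ lies in $\tW_M\sigma$. It moves $e$ by $\nu$, on which $\Phi_J$ vanishes. It also preserves the chamber containing $A$ that is cut out by the root hyperplanes through $e$. So it stabilizes the alcove of $M$ containing $A$. After multiplying $z$ on the right by an element of $\tW_M$, this is the base alcove of $M$. Then $z^{-1}y\sigma z=\tau\sigma$ with $\tau$ of length zero in $\tW_M$. The set $K$ becomes a set of simple affine reflections of $M$, and it defines the same reductive quotient in $M$ as in $G$.

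To show that $K$ is very special, we treat each $\sigma$-orbit of components of $\Phi_J$ separately. So assume there is just one, with twisted Coxeter number $h$. The map $\phi$ is a twisted Coxeter element for $\Psi$ and, up to conjugacy, for $\Phi_J$. Comparing orbit sizes, every $\delta$-orbit of components of $\Psi$ has twisted Coxeter number $h$. Hence $\#\Psi=hd$. By \eqref{eq:fix} and \eqref{eq:coset}, $d=\dim(\BR\Phi_J^\vee)^\delta$.

Let $K'$ be another $\tau\sigma$-stable set that generates a finite group. Its coroots are linearly independent and permuted by $\delta$, so it has at most $d$ orbits. Each of its twisted Coxeter numbers is the order of an eigenvalue of an element of $W_J\sigma$, hence is at most $h$. So $K'$ has at most $hd$ roots.
\end{proof}

\end{document}
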